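\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=3pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}

\title{Short Proofs of Truly Supercritical Trade-offs\\
for Resolution and Monotone Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Rezende, Fleming, Janett, Nordstr\"om and Pang found Boolean functions that
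have small monotone circuits, although all such circuits, even real ones, have
depth far above the number of inputs. They prove a lower bound for a compressed
Cop-Robber game, turn it into a width-depth trade-off for resolution, and lift
that trade-off to circuits.

We reprove all three results with the same parameters, by two arguments of
about a page each. For the game, one periodic detour shows that Cops who block
the Robber have an approximate position, and that this position changes little
in a round. For the lifting, a greedy choice of disjoint certificates replaces
the decomposition of triangles and the use of robust sunflowers. The only
outside facts we need are the Chinese remainder theorem and the prime number
theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many complexity measures have an easy worst-case bound. A monotone function of
$N$ bits has a monotone circuit of depth $O(N)$, and an unsatisfiable CNF
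formula in $N$ variables has a resolution refutation of depth at most $N$. Such
bounds take no account of other resources. A trade-off is \emph{supercritical}
if limiting a second resource drives the first one above its worst-case
bound~\cite{BBI16,Raz16}. It is \emph{truly} supercritical if this remains so
when the bound is measured by the size of the whole instance, and not only by
its number of variables.

De Rezende, Fleming, Janett, Nordstr\"om and Pang~\cite{dRFJNP24} established a
family of such trade-offs. The purpose of this paper is to give a short,
self-contained proof of their main theorem and of the results on which it rests.

\subsection{Supercritical Trade-offs in Circuit Complexity}

Whether small monotone circuits can be forced to have super-linear depth was
asked in~\cite{GGKS20,FPR22}. The following answer is Theorem~1.1
of~\cite{dRFJNP24}. It holds even against \emph{monotone real circuits}, in
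which a gate may apply any non-decreasing function $\mathbb{R}^2\to\mathbb{R}$.

\begin{theorem}[Monotone circuit trade-offs]\label{thm:circuit}
Each of the following holds for an infinite family of functions
$f\colon\{0,1\}^N\to\{0,1\}$.
\begin{enumerate}[label=(\arabic*)]
\item The function $f$ has a monotone circuit of size $s=\poly(N)$, and every
monotone real circuit for $f$ of size at most $s^{1.4}$ has depth at least
$N^{2.4}$.
\item The function $f$ has a monotone circuit of size $s=2^{O(\log^2N)}$, and
every monotone real circuit for $f$ of size at most
$s\cdot\exp((\log N)^{1.9})$ has depth $N^{\omega(1)}$.
\end{enumerate}
\end{theorem}

\subsection{Supercritical Trade-offs in Proof Complexity}

Behind Theorem~\ref{thm:circuit} is a trade-off between width and depth in
resolution. We prove it in its general form, Theorem~2.3 of~\cite{dRFJNP24}.
The statement there has $4$-CNF formulas and refutations of size
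$O(k^2(4n)^k)$, so ours is slightly stronger.

\begin{theorem}[Width-depth trade-offs]\label{thm:res}
Let $n$ be sufficiently large and let $3\le c\le k-1<n/(2\ln n)$. There is a
$3$-CNF formula of linear size, whose number of variables lies between
$2k^2n^{c+1}$ and $40k^2(2n)^{c+1}$, with the following properties. It has a
resolution refutation of width $k+3$ and size $O(k^2(2n)^k)$, and all its
refutations of width at most $k+c$ have depth greater than $n^k$.
\end{theorem}

\subsection{Techniques}

We keep the construction of~\cite{dRFJNP24}, up to constants and the splitting
of each parity constraint into two. It is a Tseitin formula on a long cylinder
with $k$ rows, in which each row is folded onto itself with its own period. This
compression goes back to Grohe, Lichter, Neuen and Schweitzer~\cite{GLNS23}. We
replace the two long parts of the analysis.

\paragraph{The game.}
The Robber waits near one end of the cylinder and crosses to the other end along
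periodic paths. In~\cite{dRFJNP24}, the Cops are tracked through a family of
separators called virtual cordons. The hard step is to show that a virtual
cordon can be rebuilt when a Cop is lifted, which is done by cutting and gluing
separators. We use no separators. Suppose that the Cops meet \emph{every}
periodic path, and consider two Cops, each alone in its row. A path that follows
the first row, but swerves into the second to pass the first Cop, can be stopped
only by the second Cop. So the two are close modulo the period of the path. The
Chinese remainder theorem assembles these relations into a single number, which
we call a \emph{reading} of the position. A reading stays valid when Cops are
lifted, as long as the remaining ones still meet every periodic path, so nothing
has to be rebuilt.

\paragraph{The lifting.}
The lifting theorem of~\cite{dRFJNP24} passes to communication DAGs, covers
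triangles by strips of structured rectangles, and applies a Full Image Lemma
proved from Janson's inequality. We work directly on the circuit. At each gate,
almost every positive input gets a short certificate that its value is at most
that of certain negative inputs. If many positive inputs lacked one, we could
greedily choose several whose certificates at the two preceding gates are
disjoint outside a small core. The core would then be a certificate for one of
them. The only probability involved is that of independent events.

\subsection{Related Work}

The compressed game, the uncompressed ends of the cylinder, the periodic paths,
and the plan of fleeing to the end farther from the Cops all come
from~\cite{GLNS23,dRFJNP24}. The arithmetic in Lemma~\ref{lem:reading} is close
to the proof in~\cite{dRFJNP24} that minimal virtual cordons agree on rows with
a single Cop. Our contribution to this part is Lemma~\ref{lem:detour}, together
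with the observation that readings can take the place of separators.

The lifted function is the standard one~\cite{RM99,GGKS20}. Our analysis is a
form of Razborov's approximation method~\cite{Raz85}, which was extended to real
circuits in~\cite{Pud97,HC99,Juk99}, and its ingredients are familiar. The
removal of errors gate by gate is from~\cite{GGKS20}, and our treatment of real
gates is a version of the quadrant argument used there. The maximal core is the
usual way of restoring density~\cite{GLMWZ16}, and the greedy choice follows the
proof of the sunflower lemma~\cite{ER60}. Sunflowers were brought into lifting
in~\cite{LMMPZ22}, and de Rezende and Vinyals~\cite{dRV25} use them to prove a
DAG-like lifting theorem with small gadgets. The point here is that
Theorem~\ref{thm:circuit} needs only the most elementary version of these ideas.

G\"o\"os, Maystre, Risse and Sokolov~\cite{GMRS24} independently obtained a
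supercritical trade-off for monotone circuits by applying the lifting theorem
of~\cite{GGKS20} to their bracket formulas. Their blow-up in size is much
larger. Their upper bound is quasi-polynomial, however, so their theorem does
not give part~(1) of Theorem~\ref{thm:circuit}. The short proof of Buss and
Thapen~\cite{BT26} concerns a trade-off that is supercritical in the number of
variables but not in the size of the formula.

\subsection{Organisation of This Paper}

Section~\ref{sec:prelim} states the components and derives
Theorems~\ref{thm:circuit} and~\ref{thm:res} from them.
Section~\ref{sec:construction} defines the cylinder and the formula. The two
main arguments are in Section~\ref{sec:game} (the game) and
Section~\ref{sec:lifting} (the lifting). Section~\ref{sec:conclusion} notes the
limits of the method.

\section{Preliminaries and Proof Overview}\label{sec:prelim}

Throughout, $n$ exceeds a suitable absolute constant, $\log$ is the logarithm to
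base~$2$, and $[m]=\{1,\dots,m\}$. We call integers $k,c,R$ \emph{admissible} if
\[
1\le c<k\le \frac{n}{2\ln n}+2\qquad\text{and}\qquad 1\le R\le n^k/2 .
\]

\subsection{The Cop-Robber Game}

We recall the compressed game of~\cite{GLNS23}, in the version
of~\cite{dRFJNP24}. Take a graph in which the edges at each vertex are ordered.
A \emph{compression} is an equivalence relation on the vertices under which
equivalent vertices are non-adjacent and have equal degree. It generates an
equivalence relation on the edges, by identifying edges that have the same place
in the orders at two equivalent vertices.

A \emph{move} from $p$ to an inequivalent vertex $p'$ is a union $M$ of edge
classes in which the vertices of odd degree are exactly those equivalent to $p$
or $p'$. The move \emph{avoids} a vertex set $C$ if no edge of $M$ touches $C$.
The Robber starts at a prescribed vertex, with all Cops in the air. In a round,
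the Cops lift one of their number, unless one is already in the air, and
announce where it will land. The Robber makes a move that avoids the Cops on the
ground, and then the Cop lands. The Robber is caught if he has no such move, or
if a Cop stands in his vertex class. With $R=\lfloor n^k/2\rfloor$, the next
statement gives Theorem~2.1 of~\cite{dRFJNP24}.

\begin{theorem}[Cop-Robber]\label{thm:game}
For admissible $k,c,R$ there is a compressed graph of maximum degree $4$ with
$O(k^2(2n)^{c+1})$ vertex classes on which $k+1$ Cops catch the Robber, while
the Robber survives $R$ rounds against $k+c$ Cops.
\end{theorem}

\subsection{Supercritical Width-Depth Trade-off for Resolution}

Resolution derives the clause $A\vee B$ from $A\vee z$ and $B\vee\neg z$, and a
refutation is a derivation of the empty clause. Its \emph{size} is its number of
clauses, its \emph{width} is the largest number of literals in a clause, and its
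\emph{depth} is the length of a longest path in its DAG.

Let $\Phi$ be a system of linear equations over $\F_2$, each in at most three
variables. The \emph{clauses of an equation} are the clauses on all its
variables that exclude its violating assignments, and $F(\Phi)$ consists of the
clauses of the equations of $\Phi$. Upper and lower bounds will come from the
following two objects. The second is a round-counting version of the families
in~\cite{AD08}.

\begin{definition}[Sweep]
A \emph{sweep} of width $b$ and length $J$ is a sequence $q_1,\dots,q_J$ of
equations of $\Phi$, with repetitions allowed, whose partial sums
$E_\ell=q_1+\dots+q_\ell$ satisfy two conditions. The last sum $E_J$ is $0=1$.
For each $\ell\ge2$, the equations $E_{\ell-1}$ and $q_\ell$ share a variable
and have at most $b$ variables between them.
\end{definition}

\begin{definition}[Strategy]
A \emph{$(w,R)$-strategy} consists of sets $\HH_0,\dots,\HH_R$ of partial
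assignments, each assigning at most $w$ variables, such that:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} the empty assignment is in $\HH_R$;
\item\label{H2} no member of any $\HH_d$ assigns all variables of an equation of
$\Phi$ and violates it;
\item\label{H3} for every $\rho\in\HH_{d+1}$ and every set $S$ of at most $w$
variables, some $\rho'\in\HH_d$ has domain $S$ and agrees with $\rho$ wherever
both are defined.
\end{enumerate}
\end{definition}

Taking $S$ to be the domain of $\rho$ shows that $\HH_{d+1}\subseteq\HH_d$.
Sections~\ref{sec:construction} and~\ref{sec:game} prove the following.

\begin{proposition}[The system]\label{prop:system}
For admissible $k,c,R$ there is a system $\Phi$ as above that has
\begin{enumerate}[label=(\alph*)]
\item between $12k^2\min\{n^{c+1},R\}$ and $39k^2(7n/4)^{c+1}$ variables, and at
most twice as many equations as variables;
\item a sweep of width $k+3$ and length $O(k^2R)$;
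\item a $(k+c,R)$-strategy.
\end{enumerate}
\end{proposition}

The passage to resolution is routine.

\begin{lemma}\label{lem:res}
A sweep of width $b\ge4$ and length $J$ gives a refutation of $F(\Phi)$ of width
$b-1$ and size $O(2^bJ)$. If $\Phi$ has a $(w,R)$-strategy, then every
refutation of $F(\Phi)$ of width less than $w$ has depth greater than $R$.
\end{lemma}

\begin{proof}
We derive the clauses of $E_2,\dots,E_J$ in turn. Let $A$ be a clause of
$E_\ell$, and let $U$ be the set of one to three variables shared by
$E_{\ell-1}$ and $q_\ell$. Each assignment to $U$, together with the assignment
falsifying $A$, falsifies a clause of exactly one of $E_{\ell-1}$ and $q_\ell$,
and both cases occur. Resolving these at most eight clauses over $U$ gives $A$.
Each resolvent omits a variable of $U$, so it has width at most $b-1$.

For the lower bound, suppose that $\rho\in\HH_{d+1}$ falsifies a clause $A$
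obtained by resolving over $z$. Apply~\ref{H3} to $z$ together with the
variables of $A$. The resulting member of $\HH_d$ falsifies $A$, and hence one
of its two premises. By~\ref{H1} we can start this walk at the empty clause with
a member of $\HH_R$. By~\ref{H2} it reaches no clause of $F(\Phi)$ within $R$
steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Apply Proposition~\ref{prop:system} with the admissible parameters $k+1$, $c$
and $R=n^k$. The sweep has width $k+4$ and the strategy has $w=k+c+1$, so
Lemma~\ref{lem:res} gives both claims about refutations of $F(\Phi)$. There are
at least $12k^2n^{c+1}$ variables. Since $k\ge4$ and $c\ge3$, there are at most
$39(5/4)^2(7/8)^4k^2(2n)^{c+1}<40k^2(2n)^{c+1}$.
\end{proof}

\subsection{Lifting and Supercritical Trade-offs for Monotone Circuits}
\label{sec:liftoverview}

Circuits have fan-in two, and their size is their number of gates. Let $V$ be
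the set of variables of $\Phi$, let $\nu=|V|$, and fix a gadget size $m\ge2$. A
\emph{cell} is an element of $V\times[m]$. A \emph{pointer} is a set of cells
with at most one cell for each variable, and its \emph{domain} is the set of
variables that have one. Let $X$ be the set of pointers with domain $V$, and let
$Y=\{0,1\}^{V\times[m]}$. For $y\in Y$ and a pointer $\alpha$, the partial
assignment $y_\alpha$ gives $v$ the value $y(v,j)$ for each $(v,j)\in\alpha$.

Our circuits have one input bit $[q,\alpha]$ for each equation $q$ of $\Phi$ and
each pointer $\alpha$ whose domain is the set of variables of $q$. We regard the
elements of $X$ and $Y$ as settings of these bits:
\[
[q,\alpha](x)=1\iff\alpha\subseteq x,\qquad\qquad
[q,\alpha](y)=1\iff y_\alpha\text{ satisfies }q .
\]
A circuit is \emph{separating} if it outputs $1$ on all of $X$ and $0$ on all of
$Y$.

\begin{lemma}\label{lem:upper}
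A sweep of width $b$ and length $J$ gives a separating monotone circuit of size
at most $2Jm^b$.
\end{lemma}

\begin{proof}
For each pointer $\alpha$ on the variables of $E_\ell$ we define a node
$G_{\ell,\alpha}$. Put $G_{1,\alpha}=[q_1,\alpha]$, and for $\ell\ge2$ put
\[
G_{\ell,\alpha}=\bigvee_{\beta\supseteq\alpha}
\bigl(G_{\ell-1,\beta'}\wedge[q_\ell,\beta'']\bigr).
\]
Here $\beta$ ranges over pointers on the variables of $E_{\ell-1}$ and $q_\ell$
together, and $\beta',\beta''$ are its restrictions to these two equations. Each
$\ell$ costs at most $2m^b$ gates. By induction, $G_{\ell,\alpha}(x)=1$ if
$\alpha\subseteq x$, and $G_{\ell,\alpha}(y)=1$ only if $y_\alpha$ satisfies
$E_\ell$. Hence $G_{J,\emptyset}$ is separating.
\end{proof}

The corresponding lower bound is proved in Section~\ref{sec:lifting}. We will
take $m$ much smaller than $\nu$, so it matters that the loss $\kappa$ depends
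only logarithmically on $\nu$.

\begin{theorem}[Lifting for monotone real circuits]\label{thm:lift}
Suppose that $\Phi$ has a $(w,R)$-strategy with $w\ge3$, and put
$\kappa=12w^22^w\lceil\ln(2m\nu)\rceil$. Then every separating monotone real
circuit of size less than $(m/\kappa)^{w+1}$ has depth at least $R$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Take $\Phi$ from Proposition~\ref{prop:system} with $R=\lfloor n^k/2\rfloor$.
Let $f$ be the function computed by the circuit of Lemma~\ref{lem:upper}. Its
number $N$ of inputs and the size $s$ of this circuit satisfy
\[
m\le N=O\bigl(k^2(2n)^{c+1}m^3\bigr),\qquad s=O\bigl(k^2n^km^{k+3}\bigr).
\]
Every circuit for $f$ is separating. By Theorem~\ref{thm:lift}, a monotone real
circuit for $f$ has depth at least $R$ if its size is less than
\[
s^*=(m/\kappa)^{k+c+1},\qquad\text{where }\kappa\le 2^{O(k)}\log(mn).
\]

For~(1), let $k=10^5$, $c+1=41\,000$ and $m=n^{200}$, with $n\to\infty$. Then
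$s=\poly(N)$ and
\[
N^{2.4}=O(n^{99\,840})=o(R),\qquad
s^{1.4}=O(n^{28\,140\,840}),\qquad
s^*\ge n^{28\,200\,000-o(1)} .
\]

For~(2), let $\lambda\to\infty$ be an integer and put $c=2^\lambda$,
$k=\lambda c$, $n=2^{\lambda^3}$ and $m=n^c$. Then $\log N=\Theta(c\lambda^3)$.
It follows that $\log s=O(c^2\lambda^4)=O(\log^2N)$ and that
$\log R\ge c\lambda^4-2=\omega(\log N)$. Finally, $\log\kappa=O(k)$, so
\[
\log(s^*/s)\ge(c-2)\log m-O(k^2+k\log n)=(1-o(1))\,c^2\lambda^3
=\omega\bigl((\log N)^{1.9}\bigr).\qedhere
\]
\end{proof}

\section{The Compressed Cylinder and the Formula}\label{sec:construction}

Fix admissible $k,c,R$. In this section we reduce Theorem~\ref{thm:game} and
Proposition~\ref{prop:system} to a single lemma about the Robber.

\subsection{The Graph and the Game}

By the prime number theorem there are distinct primes $P_j\in[n,7n/4]$, one for
each $j\in\Z_k$. The \emph{windows} are the cyclic intervals
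$W_j=\{j,j+1,\dots,j+c\}\subseteq\Z_k$. Put
\[
D=2k,\qquad g=6D,\qquad L_i=g\prod_{j\,:\,i\in W_j}P_j,\qquad
L=g\prod_{j}P_j,\qquad T=gR .
\]
Each $i\in\Z_k$ lies in $c+1$ of the windows, so
\begin{equation}\label{eq:params}
k+c<D,\qquad gn^{c+1}\le L_i\le g(7n/4)^{c+1},\qquad T\le L/2 .
\end{equation}

The \emph{cylinder} has a vertex $(i,a)$ for each row $i\in\Z_k$ and column
$a\in\{0,\dots,T\}$. The left, right, up and down edges of $(i,a)$ lead to
$(i,a-1)$, $(i,a+1)$, $(i-1,a)$ and $(i+1,a)$, where these exist. (For $k=2$ a
column is a pair of parallel edges. In the game, one of them may be dropped.)
For each \emph{end} $e\in\{0,T\}$, the \emph{ear at $e$} consists of the $D$
columns $a$ with $|a-e|<D$. Vertices outside the ears are \emph{middle}
vertices.

Each ear vertex forms a class by itself. Middle vertices $(i,a)$ and $(i,a')$
are equivalent if $a\equiv a'\pmod{L_i}$. Thus an edge set is a union of classes
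exactly when it leaves equivalent vertices in the same directions. Equivalent
edges differ by a horizontal shift by a multiple of $g$. Row $i$ has between
$\min\{L_i,T\}$ and $L_i+2D$ classes, so the number $K$ of vertex classes
satisfies
\begin{equation}\label{eq:classes}
12k^2\min\{n^{c+1},R\}\le K\le 13k^2(7n/4)^{c+1}.
\end{equation}
The Robber starts at $(0,0)$. The next lemma is proved in
Section~\ref{sec:game}.

\begin{lemma}[Escape Lemma]\label{lem:escape}
For each $d\in\{0,\dots,R\}$ and each set $C$ of at most $k+c$ vertices, one can
declare certain vertices \emph{$d$-safe against $C$} in such a way that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $(0,0)$ is $R$-safe against $\emptyset$;
\item\label{S2} a vertex that is $d$-safe against $C$ lies in an ear and not in
$C$;
\item\label{S3} if $p$ is $(d+1)$-safe against $C$ and $|C'|\le k+c$, then some
move avoiding $C\cap C'$ leads from $p$ to a vertex that is $d$-safe against
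$C'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Against $k+c$ Cops, the Robber applies~\ref{S3} in each round, with $C$ and $C'$
the positions of the Cops before and after the round. By~\ref{S1} and~\ref{S2}
he survives $R$ rounds.

For the Cops' strategy, list the vertices column by column as $v_1,v_2,\dots$,
so that neighbours are at most $k$ places apart. A move has an even number of
vertices of odd degree, so the Robber's class always has odd size. The Cops
first occupy $v_1,\dots,v_k$. From then on, they hold
$v_{\ell+1},\dots,v_{\ell+k}$ while $B=\{v_j: j>\ell+k\}$ contains an odd number
of vertices of the Robber's class. A move avoiding these Cops has no edge
leaving $B$, so it preserves this parity. The spare Cop lands on $v_{\ell+k+1}$,
and either catches the Robber or establishes the invariant for $\ell+1$. As $B$
shrinks in each round, the Robber is eventually caught.
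\end{proof}

\subsection{From the Robber to the Formula}

The system $\Phi$ has one variable for each edge class and one for each vertex
class. For a vertex $v$, write $u(v)$ for the variable of its class and
$\mathrm{left}(v),\dots,\mathrm{down}(v)$ for the variables of its edges,
reading a missing edge as $0$. The two equations of $v$ are
\begin{equation}\label{eq:system}
\mathrm{left}(v)+\mathrm{up}(v)+u(v)=0,\qquad
u(v)+\mathrm{down}(v)+\mathrm{right}(v)=
\begin{cases}1&\text{if }v=(0,0),\\0&\text{otherwise.}\end{cases}
\end{equation}
Their sum is the usual Tseitin constraint at $v$. Equivalent vertices have the
same equations.

\begin{proof}[Proof of Proposition~\ref{prop:system}]
(a) Every edge is the right or down edge of some vertex, so there are at most
$2K$ edge classes. Hence $\Phi$ has between $K$ and $3K$ variables and at most
$2K$ equations. Now use~\eqref{eq:classes}.

(b) Go through all vertices column by column, each column from row $0$ to row
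$k-1$, and list the two equations of each vertex. The list has length
$2k(T+1)=O(k^2R)$. Its sum is $0=1$, because each edge and each vertex
contributes its variable twice. When we reach an equation $q$ other than the
first, the sum so far contains at least one variable of $q$. Besides variables
of $q$, it contains at most one horizontal edge from each of the other $k-1$
rows, and possibly the up edge of row $0$ in the current column. (No two of
these edges are equivalent, so nothing else cancels.) The width is therefore at
most $3+(k-1)+1$.

(c) Give each variable a vertex, its \emph{post}. For an edge class this is an
endpoint of one of its edges, and for a vertex class it is one of its members.
Let $C(S)$ be the set of posts of the variables in $S$. A total assignment is
\emph{located at} an ear vertex $p$ if the only equation it violates is the
second equation of $p$. Let $\HH_d$ consist of the restrictions $z|_S$ such that
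$|S|\le k+c$ and $z$ is located at a vertex that is $d$-safe against $C(S)$.

The all-zero assignment is located at $(0,0)$, so~\ref{S1} gives~\ref{H1}. If
$z$ is located at $p$, the violated equation contains $u(p)$, whose post is $p$.
By~\ref{S2} we have $u(p)\notin S$, which gives~\ref{H2}.

For~\ref{H3}, let $z$ be located at a vertex $p$ that is $(d+1)$-safe against
$C(S)$, and let $|S'|\le k+c$. By~\ref{S3}, some move $M$ avoiding
$C(S)\cap C(S')$ leads from $p$ to a vertex $p'$ that is $d$-safe against
$C(S')$. Flip the variables of the edge classes in $M$, and recompute each
$u(v)$ from the first equation of $v$. The Tseitin constraints change their
truth values exactly at $p$ and $p'$, so the new assignment $z'$ is located at
$p'$. A variable changes only if $M$ touches its post. Hence
$z'|_{S'}\in\HH_d$ agrees with $z$ on $S\cap S'$.
\end{proof}

\section{Lower Bound Proof for the Cop-Robber Game}\label{sec:game}

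We now prove Lemma~\ref{lem:escape}. Write $\|a\|_Q$ for the distance from $a$
to the nearest multiple of $Q$, and view the cylinder as part of the infinite
cylinder on $\Z_k\times\Z$.

\subsection{Preparations}

A \emph{track} is a path in the infinite cylinder that runs through all columns,
never steps to the left, and is invariant under the shift by $L_i$ columns for
every row $i$ that it visits. For example, every row is a track.

\begin{lemma}[Moves]\label{lem:moves}
Let $p\ne p'$ be ear vertices whose columns are disjoint from $C$. There is a
move from $p$ to $p'$ avoiding $C$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item some track is disjoint from $C$;
\item $p$ and $p'$ lie in the same ear, and some row has no vertex of $C$ in
that ear.
\end{enumerate}
\end{lemma}

\begin{proof}
Walk from $p$ along its column to the track or row, follow it to the column of
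$p'$, and go along that column to $p'$. Let $M$ be the set of edges used an odd
number of times. Then $M$ avoids $C$ and has odd degree exactly at $p$ and $p'$.
If $p$ and $p'$ lie in the same ear, $M$ touches no middle vertex. Otherwise,
the edges of $M$ at any middle vertex are exactly those of the track, and by
shift invariance they leave equivalent vertices in the same directions. Either
way, $M$ is a union of classes.
\end{proof}

A \emph{barrier} is a set $C$ of at most $k+c$ vertices that meets every track.
A vertex of $C$ is \emph{lone} if its row contains no other vertex of $C$. A
barrier meets all $k$ rows, so at most $c$ rows contain more than one of its
vertices. A window has $c+1$ rows, and so \emph{every window contains a lone
vertex of the barrier}.

\subsection{The Key Lemma}

\begin{lemma}[Detour]\label{lem:detour}
Let $(i,a)$ and $(i',a')$ be lone vertices of a barrier $C$. Then
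$\|a-a'\|_g<D$. If $i$ and $i'$ both lie in $W_j$, then $\|a-a'\|_{gP_j}<D$.
\end{lemma}

\begin{proof}
We may assume $i\ne i'$. For the first claim let $Q=g$ and $I=\Z_k$, and for the
second let $Q=gP_j$ and $I=W_j$. In both cases, $I$ is an interval of rows that
contains $i$ and $i'$, and $Q$ divides the period $L_{i''}$ of every row
$i''\in I$. The columns that meet $C$ fall into fewer than $D$ residue classes
modulo $Q$. So there are columns $b,b'$ outside all these classes with
\[
a-D<b<a<b'<a+D .
\]
Consider the path that follows row $i'$ from column $b$ to column $b'$, changes
to row $i$ through rows of $I$, follows row $i$ to column $b+Q$, changes back,
and repeats with period $Q$ in both directions (Figure~\ref{fig:detour}). This
is a track, so it meets $C$. It does not meet $C$ while changing rows, by the
choice of $b$ and $b'$. It does not meet $C$ in row $i$, where it skips $(i,a)$.
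Hence it passes through $(i',a')$, and $a'$ is congruent modulo $Q$ to a number
between $b$ and $b'$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \y in {0,0.7,1.4} \draw[gray!60] (0,\y)--(13,\y);
\draw[very thick,blue!70] (0,1.4)--(2,1.4)--(2,0)--(4,0)--(4,1.4)--(9,1.4)
  --(9,0)--(11,0)--(11,1.4)--(13,1.4);
\fill (3,1.4) circle (3pt) node[above=2pt] {$(i,a)$};
\fill (10.3,0) circle (3pt) node[above] {\small $(i',a')$};
\node[left] at (0,1.4) {$i$};
\node[left] at (0,0) {$i'$};
\node[below] at (2,-0.1) {$b$};
\node[below] at (4,-0.1) {$b'$};
\node[below] at (9,-0.1) {$b+Q$};
\node[below] at (11,-0.1) {$b'+Q$};
\end{tikzpicture}
\caption{The track passes around $(i,a)$, so only $(i',a')$ can stop it.}
\label{fig:detour}
\end{figure}

\begin{definition}[Reading]
An integer $t$ is a \emph{reading} of a barrier $C$ if every window $W_j$
contains a lone vertex $(i,a)$ of $C$ with $\|a-t\|_{gP_j}<D$.
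\end{definition}

\begin{lemma}[Readings]\label{lem:reading}
Let $C$ be a barrier.
\begin{enumerate}[label=(\alph*)]
\item $C$ has a reading.
\item Any two readings $t,t'$ of $C$ satisfy $\|t-t'\|_L<3D$.
\item A reading of $C$ is also a reading of every barrier $C^-\subseteq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a$ be the column of some lone vertex, and let $a_j$ be the column of a
lone vertex in $W_j$. By Lemma~\ref{lem:detour} there are integers $s_j$ with
$|a+gs_j-a_j|<D$. By the Chinese remainder theorem there is an $s$ with
$s\equiv s_j\pmod{P_j}$ for all $j$. Then $a+gs$ is a reading.

(b) For each $j$, Lemma~\ref{lem:detour} and the triangle inequality give
$t-t'\equiv\delta_j\pmod{gP_j}$ with $|\delta_j|<3D$. The $\delta_j$ are all
congruent modulo $g=6D$, so they have a common value $\delta$. Then
$t-t'-\delta$ is divisible by every $gP_j$, and hence by $L$.

(c) Since $C^-$ meets every row, each lone vertex of $C$ belongs to $C^-$ and is
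lone there.
\end{proof}

\subsection{Proof of the Escape Lemma}

Declare $p$ to be \emph{$d$-safe against $C$} if $p$ lies in the ear at some end
$e$, its column is disjoint from $C$, and
\[
C\text{ is not a barrier,}\qquad\text{or}\qquad
C\text{ has a reading $t$ with }\|t-e\|_L\ge3Dd .
\]
Properties~\ref{S1} and~\ref{S2} are immediate. For~\ref{S3}, let $p$ lie in the
ear at $e$ and be $(d+1)$-safe against $C$, and put $C^-=C\cap C'$. An ear has
$D>|C'|$ columns, so each ear contains a vertex other than $p$ whose column is
disjoint from $C'$. The Robber will move to such a vertex $p'$. The columns of
$p$ and $p'$ are then both disjoint from $C^-$, and it remains to choose the
ear.

\smallskip\noindent\emph{Case 1: $C^-$ is not a barrier.}
By Lemma~\ref{lem:moves}(i), the Robber can move to either ear. If $C'$ is not a
barrier, either will do. Otherwise let $t'$ be a reading of $C'$. Since
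$\|T\|_L=T$ by~\eqref{eq:params}, one of the two ends $e'$ satisfies
$\|t'-e'\|_L\ge T/2=3DR\ge3Dd$. He moves to the ear at $e'$.

\smallskip\noindent\emph{Case 2: $C^-$ is a barrier.}
Then $C$ and $C'$ are barriers too, and $C$ has a reading $t$ with
$\|t-e\|_L\ge3D(d+1)$. By Lemma~\ref{lem:reading}(b), $e$ is not a reading of
$C$. So some lone vertex of $C$ lies outside the ear at $e$, and its row has no
vertex of $C$ in that ear. By Lemma~\ref{lem:moves}(ii), the Robber can move to
$p'$ in the same ear. Let $t'$ be a reading of $C'$. Both $t$ and $t'$ are
readings of $C^-$, so $\|t-t'\|_L<3D$ and therefore $\|t'-e\|_L\ge3Dd$.

\smallskip
In both cases $p'$ is $d$-safe against $C'$. This proves
Lemma~\ref{lem:escape}.\qed

\section{Lifting Theorem for Monotone Real Circuits}\label{sec:lifting}

We prove Theorem~\ref{thm:lift}, with the notation of
Section~\ref{sec:liftoverview}. The \emph{density} of a subset of $X$ or $Y$ is
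its size relative to that whole set. Put
\[
r=3w2^w\lceil\ln(2m\nu)\rceil,\qquad\text{so that}\qquad \kappa=4wr
\quad\text{and}\quad
\varepsilon:=2(1-2^{-w})^r\le2(2m\nu)^{-3w}.
\]
Suppose that a separating monotone real circuit has size less than
$(m/\kappa)^{w+1}$ and depth less than $R$. For a node $G$, write $\HH_G$ for
$\HH_d$, where $d$ is the length of a longest path from an input to $G$.

\subsection{Certificates}

We go through the gates from the inputs to the output, discarding elements of
$X$ and $Y$ on the way. The elements not yet discarded are \emph{alive}. A
\emph{certificate} for $x\in X$ at a node $G$ is a pointer $\alpha\subseteq x$
with $|\alpha|\le w$ such that
\begin{equation}\label{eq:cert}
G(y)\ge G(x)\qquad\text{for every alive $y$ with }y_\alpha\in\HH_G .
\end{equation}
Discarding more elements never invalidates a certificate. We maintain that every
alive $x$ has a certificate at every input and at every gate processed so far.
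At an input $G=[q,\alpha]$, the empty pointer is a certificate if $G(x)=0$.
By~\ref{H2}, $\alpha$ is one if $G(x)=1$.

A gate $G$, with children $G_1$ and $G_2$, is processed in two steps.
\begin{enumerate}
\item Let $Y'$ be the set of $y$ that are alive before this step. For each
pointer $\alpha$ with $|\alpha|\le w$ and each real $\theta$, put
\[
Z(\alpha,\theta)=\{y\in Y' : y_\alpha\in\HH_G\text{ and }G(y)<\theta\}.
\]
Discard all those sets $Z(\alpha,\theta)$ that have density at most
$\varepsilon$.
\item Discard the set $B$ of all alive $x$ that now have no certificate at $G$.
\end{enumerate}
For fixed $\alpha$ the sets $Z(\alpha,\theta)$ are nested, and there are at most
$(2m\nu)^w$ choices of $\alpha$. So the first step discards density at most
$(2m\nu)^w\varepsilon$. The next claim bounds the second step.

\begin{claim}\label{claim:B}
The set $B$ has density at most $(\kappa/m)^{w+1}$.
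\end{claim}

\begin{proof}
Suppose not. Then $\kappa<m$. Write $B_\alpha=\{x\in B:\alpha\subseteq x\}$, and
choose an inclusion-maximal pointer $\alpha$ with
$|B_\alpha|\ge\kappa^{-|\alpha|}|B|$. (The empty pointer satisfies this
inequality.) Since $B_\alpha$ has density at most $m^{-|\alpha|}$, the density
of $B$ is at most $(\kappa/m)^{|\alpha|}$, and so $|\alpha|\le w$. By
maximality, each cell outside $\alpha$ lies in fewer than $|B_\alpha|/\kappa$
members of $B_\alpha$.

Choose $x_1,\dots,x_{2r+1}\in B_\alpha$ one at a time, with repetitions allowed,
and fix certificates $\beta_{1,j}$ and $\beta_{2,j}$ for $x_j$ at $G_1$ and
$G_2$. We require that $x_j$ contain no cell outside $\alpha$ from an earlier
certificate. This is possible because there are at most $2w\cdot2r=\kappa$ such
cells. As $\beta_{i,j}\subseteq x_j$, for each $i\in\{1,2\}$ the sets
$\beta_{i,j}\setminus\alpha$ are pairwise disjoint.

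Let $J_i$ consist of $r$ indices $j$ with the largest values of $G_i(x_j)$. Some
index lies outside $J_1\cup J_2$, and we let $x$ be the corresponding $x_j$.
Then
\begin{equation}\label{eq:dominate}
G_i(x_j)\ge G_i(x)\qquad\text{for }i\in\{1,2\}\text{ and }j\in J_i .
\end{equation}
We show that $\alpha$ is a certificate for $x$ at $G$, which contradicts
$x\in B$.

Let $\rho\in\HH_G$ have the same domain as $\alpha$, and choose $y\in Y$
uniformly subject to $y_\alpha=\rho$. Fix $i\in\{1,2\}$. By~\ref{H3} and the
nesting of the sets $\HH_d$, for each $j\in J_i$ some $\rho_j\in\HH_{G_i}$ has
the same domain as $\beta_{i,j}$ and agrees with $\rho$. The pointers $\alpha$
and $\beta_{i,j}$ both lie in $x_j$, so they use the same cells on their common
variables. The event $y_{\beta_{i,j}}=\rho_j$ therefore just prescribes the bits
of $y$ on $\beta_{i,j}\setminus\alpha$. These $r$ events are independent, and
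each has probability at least $2^{-w}$.

So, except with probability at most $2(1-2^{-w})^r=\varepsilon$, for both values
of $i$ there is a $j\in J_i$ with $y_{\beta_{i,j}}\in\HH_{G_i}$. If this happens
and $y\in Y'$, then~\eqref{eq:cert} and~\eqref{eq:dominate} give
$G_1(y)\ge G_1(x)$ and $G_2(y)\ge G_2(x)$. Since the gate is monotone,
$G(y)\ge G(x)$. This holds for every $\rho$, so $Z(\alpha,G(x))$ has density at
most $\varepsilon$ and was discarded in the first step. Hence~\eqref{eq:cert}
holds for $\alpha$ and $x$.
\end{proof}

\subsection{Proof of the Lifting Theorem}

There are fewer than $(m/\kappa)^{w+1}$ gates. By Claim~\ref{claim:B}, some
$x\in X$ is alive at the end. The discarded part of $Y$ has density less than
\[
m^{w+1}(2m\nu)^w\varepsilon\le2m^{w+1}(2m\nu)^{-2w}\le2^{-w}.
\]
Let $\alpha$ be a certificate for $x$ at the output $G$. By~\ref{H1}
and~\ref{H3}, some $\rho\in\HH_{R-1}\subseteq\HH_G$ has the same domain as
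$\alpha$. The $y$ with $y_\alpha=\rho$ have density at least $2^{-w}$, so one of
them is alive. For this $y$, \eqref{eq:cert} gives $0=G(y)\ge G(x)=1$. This
contradiction proves Theorem~\ref{thm:lift}.\qed

\section{Concluding Remarks}\label{sec:conclusion}

\paragraph{The Other Trade-offs.}
The paper~\cite{dRFJNP24} also derives trade-offs for cutting planes, treelike
resolution and the Weisfeiler--Leman algorithm from the game and from the
width-depth trade-off. We have not repeated those further reductions.

\paragraph{Gadget Size.}
Theorem~\ref{thm:lift} has content only when $m>2^w$. This costs nothing in
Theorem~\ref{thm:circuit}, but for large $w$ our theorem does not replace the
lifting theorems of~\cite{LMMPZ22,dRFJNP24,dRV25}, which allow gadgets of
polynomial size. Can the factor $2^w$ be removed by an equally short argument?

\paragraph{Robustness.}
The analysis of the game needs a lone Cop in every window, so it stops below
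$2k$ Cops. For the same reason, the exponent $1.4$ in
Theorem~\ref{thm:circuit} cannot be raised above $2$ by changing our parameters.
It would be interesting to find a construction with an equally simple invariant
that tolerates an arbitrary polynomial increase in size.

\end{document}
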